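\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[A sharp inner ball theorem]{A Sharp Inner Ball Theorem for Weak Inverse Mean Curvature Flow and Flows with Convex Speed}
\author{Claude}
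\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the convex hull of the medial axis is nonincreasing under the weak inverse mean curvature flow in $\R^n$, in every dimension and through jumps. Outside the initial hull, the level sets are therefore $C^{1,1}$ and satisfy a sharp bound on each principal curvature, with no dependence on the initial curvature. The same monotonicity holds for all classical parabolic flows with convex outward speed, including mean curvature flow, and for $p$-harmonic Green functions with $p\ge n$. It fails for $p$-capacitary potentials whenever $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns closed hypersurfaces in $\R^n$, $n\ge2$, that move by a function of their curvature. Our main example is the inverse mean curvature flow, in which a region expands with normal speed $1/H$. A classical solution may break down in finite time, and the weak solution of Huisken--Ilmanen~\cite{HI1} continues the evolution by letting the region jump.

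If $\Omega$ is the initial region and $u(x)$ is the time at which the flow reaches $x$, the problem reads
\begin{equation}\label{imcf}
\left\{
\begin{array}{ll}
\Div\bigl(\nabla u/|\nabla u|\bigr)=|\nabla u| & \text{in } \R^n\setminus\overline\Omega,\\[2pt]
u=0 & \text{on } \overline\Omega,\\[2pt]
u(x)\to\infty & \text{as } |x|\to\infty.
\end{array}
\right.
\end{equation}
For flows of this kind, Aleksandrov reflection controls the normal vector outside a fixed convex set~\cite{Chow,CG}. We ask whether the curvature is controlled in the same way. Is the evolving region a union of balls whose centers stay in a fixed convex set? Gustafsson--Sakai~\cite{GS1,GS2} discovered such an \emph{inner ball property} for planar Hele-Shaw flow.

\subsection{Main results}
For a nonempty bounded open set $U\subset\R^n$, define the medial axis and its hull by
\[
\cM(U):=\{a\in U: a \text{ has at least two nearest points on }\partial U\},\qquad
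\cC(U):=\overline{\conv\cM(U)}.
\]
The set $U$ is a union of balls centered on $\cM(U)$. For a weak solution $u$ of \eqref{imcf}, we write $\Omega_0:=\Omega$, $\Omega_t:=\{u<t\}$ for $t>0$, and $\Omega_t^+:=\operatorname{int}\{u\le t\}$ for $t\ge0$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a nonempty bounded open set with smooth boundary, and let $u$ be the weak solution of \eqref{imcf}. Then
\begin{equation}\label{nested}
\cC(\Omega_t)\subset\cC(\Omega_s),\qquad \cC(\Omega_t^+)\subset\cC(\Omega_s)\qquad\text{for } 0\le s\le t.
\end{equation}
Let $U$ be $\Omega_t$ with $t>0$, or $\Omega_t^+$ with $t\ge0$. Then $\partial U\setminus\cC(\Omega)$ is locally a $C^{1,1}$ hypersurface. The inner normal ray from each of its points $x$ meets $\cC(\Omega)$. If $a$ is the first point of intersection and $\ell(x):=|x-a|$, then $B(a,\ell(x))\subset U$. The principal curvatures satisfy
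\begin{equation}\label{curv}
-\frac{n-2}{\ell(x)}\le\kappa_i(x)\le\frac1{\ell(x)}\qquad\text{for a.e. } x\in\partial U\setminus\cC(\Omega).
\end{equation}
\end{theorem}

We do not assume that $\Omega$ is mean convex, star-shaped, outward minimizing, or connected. Since $\ell(x)\ge\dist(x,\cC(\Omega))$, the estimate depends on the data only through the position of $\cC(\Omega)$. The upper bound is an equality when $\Omega$ is a ball. Both bounds are equalities on a catenoid when $\ell$ is measured to its axis; this is the neck that appears in the two-sphere example of \cite[Section 1]{HI1}.

The mechanism is not special to the speed $1/H$. Let $\Gamma$ be an open convex set of symmetric $(n-1)\times(n-1)$ matrices, and let $V(A,t)$ be a smooth function on $\Gamma\times[0,T)$. Assume that $\Gamma$ and $V$ are invariant under orthogonal conjugation, and that the derivative of $V$ in $A$ is negative definite.

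\begin{theorem}[Classical flows]\label{thm:classical}
Let $(\Omega_t)_{0\le t<T}$ be a smooth family of bounded open sets with smooth boundaries, whose second fundamental forms $A$ lie in $\Gamma$. Suppose that $\partial\Omega_t$ moves with outward normal velocity $V(A,t)$, and that $V$ is convex in $A$. Then
\[
\cC(\Omega_t)\subset\cC(\Omega_s)\qquad\text{for }0\le s\le t<T.
\]
In particular, $\kappa_i(x)\le1/\dist(x,\cC(\Omega_0))$ at every $x\in\partial\Omega_t\setminus\cC(\Omega_0)$.
\end{theorem}

This covers mean curvature flow $V=-H$ and its volume-preserving version, with no sign condition on $H$. It also covers $V=h(t)-F$ for every concave elliptic curvature function $F$, and $V=F^{-\alpha}$ for every $\alpha>0$ when $F$ is in addition positive.

Moser~\cite{Moser} obtained the solution of \eqref{imcf} from $p$-harmonic functions as $p\to1$, so we also ask the question for those. For $1<p<n$, the \emph{$p$-capacitary potential} of $\Omega$ is the continuous function that equals $1$ on $\overline\Omega$, is $p$-harmonic elsewhere, and tends to $0$ at infinity. For $p\ge n$, a \emph{Green function} of $\Omega$ is a continuous $u\ge0$ that vanishes on $\overline\Omega$, is $p$-harmonic elsewhere, and satisfies $u(x)/\Phi(|x|)\to1$ at infinity. Here $\Phi(r)=\log r$ if $p=n$, and $\Phi(r)=r^{(p-n)/(p-1)}$ if $p>n$.

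\begin{theorem}[Nonlinear potentials]\label{thm:potentials}
Let $n\ge2$.
\begin{enumerate}[(1)]
\item If $n\le p<\infty$, then \eqref{nested} holds for the sublevel sets of every Green function.
\item If $1<p<2$, there are a bounded open set $\Omega$ with smooth boundary and $s\in(0,1)$ such that the $p$-capacitary potential $v$ of $\Omega$ satisfies $\cM(\{v>s\})\not\subset\conv\overline\Omega$. For $n=2$, one can take a union of two discs.
\end{enumerate}
\end{theorem}

If we count \eqref{imcf} as the case $p=1$, the property thus holds in the plane exactly when $p=1$ or $p\ge2$. For $2\le p<n$ we do not decide whether \eqref{nested} holds; see Remark~\ref{rem:newton} for a weaker statement when $p=2$.

\subsection{Relationship with previous work}
Chow~\cite{Chow} and Chow--Gulliver~\cite{CG} used reflection to obtain Lipschitz bounds outside a convex set for general parabolic curvature flows. Theorems~\ref{thm:main} and~\ref{thm:classical} are second-order counterparts of those bounds, and reflection is one ingredient of our proofs.

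For the weak flow, Huisken--Ilmanen proved that the level sets are $C^{1,\alpha}$ off a singular set of dimension at most $n-8$~\cite{HI1}, and that they are smooth after a finite time~\cite{HI2}. Heidusch~\cite{Heidusch} proved local $C^{1,1}$ estimates in low dimensions. Theorem~\ref{thm:main} applies at all times and in all dimensions, confines any singular set to $\cC(\Omega)$, and has sharp constants. We are not aware of an earlier version of \eqref{nested} for hypersurface flows, even for smooth mean curvature flow.

Gustafsson--Sakai~\cite{GS1} proved the inner ball property for the planar obstacle problem and Hele-Shaw flow by conformal mapping. In~\cite{GS2} they raised the corresponding question in higher dimensions and gave equivalent formulations, including convexity in the Poincar\'e metric of a half-space. Lemma~\ref{lem:equiv} below is a version of that reformulation.

The noncollapsing estimates of Andrews~\cite{Andrews}, Andrews--Langford--McCoy~\cite{ALM}, and Brendle~\cite{Brendle} also produce inscribed balls. They compare the radius with the reciprocal of the speed, for contracting flows with positive speed that is homogeneous of degree one. Our estimate locates the centers, and it needs neither a sign nor homogeneity.

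\subsection{New challenges and main ideas}
Place $\cC(\Omega)$ below a hyperplane. We must show that the exterior of the evolving region is convex with respect to circular arcs orthogonal to that hyperplane. These arcs are hyperbolic geodesics, while the flow is Euclidean. The point is that, at an extremal configuration, the two ends of an arc and an intermediate point lie on one sphere, which is tangent to the relevant level sets. Euclidean reflections identify the three tangent spaces, and all error terms in the tangential second variation then cancel.

The argument belongs to the family of concavity maximum principles~\cite{Korevaar} and envelope methods~\cite{ALL,CS}. Reflections are used to match tangent spaces in~\cite{Andrews,ALM} as well.

The weak flow presents two further difficulties. By Theorem~\ref{thm:potentials}(2), the result cannot be proved for Moser's approximations and then passed to the limit. We therefore work with viscosity inequalities for $u$ itself. These say nothing where the gradient vanishes, as it does inside a jump. We avoid such points by a form of the sliding method~\cite{BN}, with a penalty that forces the gradient at the contact point to be nonzero.

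\subsection{Literature review}
The classical theory of expanding star-shaped hypersurfaces is due to Gerhardt~\cite{Gerhardt} and Urbas~\cite{Urbas}. Reflection for weak flows in hyperbolic space was developed by Harvie~\cite{Harvie} and Bourni--Espinar--Mishra~\cite{BEM}. The preprint~\cite{ES} proves eventual smoothness there in all dimensions, and shows that levels which are Lipschitz radial graphs have no singular points. For recent noncollapsing estimates for nonconvex hypersurfaces, see Sheng--Zhu~\cite{SZ}. The hodograph method in our counterexample is standard for planar $p$-harmonic functions; see Iwaniec--Manfredi~\cite{IM}.

\subsection{Outline of the paper}
\begin{enumerate}
\item Section~\ref{sec:notation} fixes notation.
\item Section~\ref{sec:means} describes $\cC(U)$ by circular means and computes their second variation.
\item Section~\ref{sec:classical} proves Theorem~\ref{thm:classical}.
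\item Section~\ref{sec:visc} proves a convexity principle for viscosity solutions.
\item Section~\ref{sec:weak} deduces Theorem~\ref{thm:main} and Theorem~\ref{thm:potentials}(1).
\item Section~\ref{sec:counter} proves Theorem~\ref{thm:potentials}(2). The standard tools that we quote are stated in Appendix~\ref{app}.
\end{enumerate}

\section{Notations and Conventions}\label{sec:notation}
We write $x=(x',x_n)\in\R^{n-1}\times\R$. A choice of coordinates always means a rigid motion. The ball $B(a,r)$ is open, and it is empty if $r=0$. For a symmetric matrix $X$, we write $X[\zeta]:=X\zeta\cdot\zeta$. Normals point outward, and spheres have positive principal curvatures.

For $p\ge1$ and $\xi\ne0$, set
\[
L_p(\xi,X):=\tr X+(p-2)X\bigl[\xi/|\xi|\bigr],\qquad L_p\varphi:=L_p(\nabla\varphi,D^2\varphi).
\]
This is the trace of $X$ over $\xi^\perp$ plus $(p-1)X[\xi/|\xi|]$, so it is nondecreasing in $X$. Where the gradient is nonzero, the $p$-Laplace equation is $L_pu=0$, and the equation in \eqref{imcf} is $L_1u=|\nabla u|^2$.

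\section{The Medial Axis and Circular Means}\label{sec:means}
\subsection{Circular means}
\begin{definition}
Let $y_1,y_2\in\R^n$ and $\lambda\in[0,1]$, and put $\lambda_1=\lambda$, $\lambda_2=1-\lambda$. The \emph{circular mean} $b=b(y_1,y_2,\lambda)$ is given by
\begin{equation}\label{mean}
b'=\sum_i\lambda_iy_i',\qquad b_n=\Big(\sum_i\lambda_iy_{i,n}^2+\lambda_1\lambda_2|y_1'-y_2'|^2\Big)^{1/2}.
\end{equation}
The triple $(y_1,y_2,\lambda)$ is \emph{nondegenerate} if $0<\lambda<1$ and $y_1'\ne y_2'$.
\end{definition}

With $\Pi(x):=(x',|x|^2)$, the point $b$ is characterized by $b_n\ge0$ and $\Pi(b)=\sum\lambda_i\Pi(y_i)$. Hence
\begin{equation}\label{affine}
k(b)=\sum_i\lambda_ik(y_i)\qquad\text{for all }k\in\cS:=\operatorname{span}\{1,x_1,\dots,x_{n-1},|x|^2\}.
\end{equation}
For every $a\in\R^n$, it follows that
\begin{equation}\label{distance}
|b-a|^2=\sum_i\lambda_i|y_i-a|^2-2a_n\Big(b_n-\sum_i\lambda_iy_{i,n}\Big).
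\end{equation}
The last bracket is nonnegative. For a nondegenerate triple it is positive, $b_n>0$, and $b$ is smooth nearby. For a degenerate triple, one of the $y_i$ has the form $(b',s)$ with $|s|\le b_n$.

\begin{lemma}[Three descriptions of the hull]\label{lem:equiv}
Let $U$ be a nonempty bounded open set, and let $C$ be compact and convex. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cC(U)\subset C$.
\item For every $x\in\overline U$, there is $a\in C$ with $B(a,|x-a|)\subset U$.
\item In all coordinates with $C\subset\{x_n<0\}$, circular means of points of $\R^n\setminus U$ lie in $\R^n\setminus U$.
\end{enumerate}
If these hold and $C\subset\{x_n<0\}$, then
\begin{equation}\label{reflect}
x\in\overline U,\quad -x_n\le s<x_n\quad\Longrightarrow\quad (x',s)\in U.
\end{equation}
\end{lemma}

\begin{proof}
Assume (i). By compactness it suffices to prove (ii) for $x\in U$. Let $d=\dist(\cdot,\R^n\setminus U)$. The function $d(a)^2-|a-x|^2$ has a positive maximum at some $a\in U$. If $a$ had a unique nearest point $y\in\partial U$, then $d^2$ would be differentiable at $a$ with gradient $2(a-y)$, and we would get $y=x$. Thus $a\in\cM(U)\subset C$ and $|x-a|<d(a)$.

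Assume (ii), and suppose that $b=b(y_1,y_2,\lambda)\in U$. Apply (ii) at $b+\varepsilon e_n\in U$, with $\varepsilon>0$ small. Since $a_n<0\le b_n$, the resulting ball contains $b$. By \eqref{distance} it contains one of the $y_i$. This proves (iii).

Assume (iii), and suppose that $a\in\cM(U)\setminus C$ has nearest points $y_1\ne y_2$ on $\partial U$. Choose coordinates with $C\subset\{x_n<0\}$ and $a_n>0$. After a small rotation, $y_1'\ne y_2'$. By \eqref{distance}, the point $b(y_1,y_2,\frac12)$ is closer to $a$ than $y_1$ is. It therefore lies in $U$, contrary to (iii).

Finally, the point $(x',s)$ in \eqref{reflect} lies in the ball given by (ii), because $(s+x_n)/2\ge0>a_n$.
\end{proof}

\subsection{Second variation}
The following computation is used in both maximum principles below.

\begin{lemma}[Three-point lemma]\label{lem:three}
Let $(y_1,y_2,\lambda)$ be nondegenerate and $x=b(y_1,y_2,\lambda)$. Let $\varphi$ be $C^2$ near $x$, with $\nabla\varphi(x)=q\nu$, $q>0$, and $|\nu|=1$. Assume that $\partial_\lambda(\varphi\circ b)=0$ at this triple. Let $R_i$ be the linear reflection across $(y_i-x)^\perp$, and put
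\[
\nu_i:=R_i\nu,\qquad \omega:=\nu_n/x_n.
\]
There is an affine function $\Lambda(z_1,z_2)$ with $\Lambda(y_1,y_2)=\lambda$ such that
\[
\Psi(z_1,z_2):=\varphi\bigl(b(z_1,z_2,\Lambda(z_1,z_2))\bigr)
\]
has the following properties at $(y_1,y_2)$. First, $\nabla_{z_i}\Psi=q\lambda_i\nu_i$. Second, if $\sum\lambda_ic_i=1$ and $D:=\lambda_1\lambda_2(c_1-c_2)^2$, then
\begin{equation}\label{second}
D^2\Psi\bigl[(c_1R_1\zeta,c_2R_2\zeta)\bigr]=D^2\varphi(x)[\zeta]+
\begin{cases}
q\omega D|\zeta|^2&\text{if }\zeta\perp\nu,\\
-q\omega D&\text{if }\zeta=\nu.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $E:=\{k\in\cS:k(y_1)=k(y_2)=0\}$, a space of dimension $n-1$. Each $k\in E$ vanishes at $x$ by \eqref{affine}. The Hessian of $k$ is a multiple of the identity. Hence $\nabla k(y_i)-\nabla k(x)$ is parallel to $y_i-x$, and
\[
\bigl(\nabla k(y_i)+\nabla k(x)\bigr)\cdot(y_i-x)=2\bigl(k(y_i)-k(x)\bigr)=0.
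\]
This shows that
\begin{equation}\label{Ri}
\nabla k(y_i)=R_i\nabla k(x)\qquad\text{for }k\in E.
\end{equation}
Since $x_n>0$, the map $k\mapsto\nabla k(x)$ is injective on $E$. Its image is a hyperplane $P\subset\R^n$.

Let $\xi$ be the derivative of $b$ in the direction $(\eta_1,\eta_2,\dot\lambda)$. Differentiating \eqref{affine} for $k\in E$ and using \eqref{Ri}, we find that $\xi-\sum\lambda_iR_i\eta_i\in P^\perp$. In particular, $\partial_\lambda b\in P^\perp$. This vector is nonzero, since its horizontal part is $y_1'-y_2'$. There is therefore a unique linear function $\dot\lambda(\eta_1,\eta_2)$ for which
\begin{equation}\label{xi}
\xi=\sum_i\lambda_iR_i\eta_i.
\end{equation}
We take it as the linear part of $\Lambda$.

The function $h(z):=\nu\cdot(z-x)+\frac\omega2|z-x|^2$ belongs to $\cS$, by the choice of $\omega$. Write $\varphi=\varphi(x)+qh+\psi$, where $\psi$ and $\nabla\psi$ vanish at $x$. The assumption on $\partial_\lambda$ gives $h(y_1)=h(y_2)$, and $\sum\lambda_ih(y_i)=h(x)=0$. Thus $h\in E$, and $\nu_i=\nabla h(y_i)=\nu+\omega(y_i-x)$. By \eqref{affine},
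\[
\Psi=\varphi(x)+q\bigl(\Lambda h(z_1)+(1-\Lambda)h(z_2)\bigr)+\psi(b).
\]
This gives the formula for $\nabla_{z_i}\Psi$, and also
\begin{equation}\label{hessian}
D^2\Psi[(\eta_1,\eta_2)]=D^2\varphi(x)[\xi]+q\omega\Big(\sum_i\lambda_i|\eta_i|^2-|\xi|^2\Big)+2q\dot\lambda\,(\nu_1\cdot\eta_1-\nu_2\cdot\eta_2).
\end{equation}
Take $\eta_i=c_iR_i\zeta$. Then $\xi=\zeta$ by \eqref{xi}, and the middle term is $q\omega D|\zeta|^2$. If $\zeta\perp\nu$, the last term vanishes. If $\zeta=\nu$, the horizontal part of \eqref{mean} gives
\[
\nu'=\sum_i\lambda_ic_i\nu_i'+\dot\lambda(y_1'-y_2')=\nu'+\bigl(\omega\lambda_1\lambda_2(c_1-c_2)+\dot\lambda\bigr)(y_1'-y_2').
\]
Hence $\dot\lambda=-\omega\lambda_1\lambda_2(c_1-c_2)$, and the last term of \eqref{hessian} is $-2q\omega D$.
\end{proof}

\section{Classical Flows with Convex Speed}\label{sec:classical}
A smooth bounded open set $U$ \emph{reflects strictly} across $\{x_n=c\}$ if $(x',2c-x_n)\in U$ for all $x\in\overline U$ with $x_n>c$, and $\nu_n>0$ on $\partial U\cap\{x_n=c\}$. We use the parabolic reflection theorem~\cite{Chow,CG}: if $\Omega_0$ reflects strictly across $\{x_n=c\}$ for every $c\ge0$, then so does $\Omega_t$. It follows from the strong maximum principle and Hopf's lemma, and does not require convexity of $V$.

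\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We may take $s=0$. Fix coordinates with $\cC(\Omega_0)\subset\{x_n<0\}$. We verify Lemma~\ref{lem:equiv}(iii) for $\Omega_t$.

By Lemma~\ref{lem:equiv}(ii) and \eqref{reflect}, the set $\Omega_0$ reflects strictly across $\{x_n=c\}$ for all $c\ge0$. Hence \eqref{reflect} holds for every $\Omega_t$. Fix $\tau>0$ and $T'<T$, and put
\[
\varphi_t(x):=\dist(x+\tau e_n,\Omega_t).
\]
By \eqref{reflect} and compactness, there is $\delta>0$ such that
\begin{equation}\label{gap}
\varphi_t(x)\ge\delta\qquad\text{whenever } x\notin\Omega_t,\ x_n\ge0,\ t\le T'.
\end{equation}
We decrease $\delta$ so that $\varphi_t(x)$ is smooth in $(x,t)$ where $0<\varphi_t<\delta$. Define
\[
m(t):=\min\bigl\{\varphi_t(b(y_1,y_2,\lambda)):y_1,y_2\in\partial\Omega_t,\ \lambda\in[0,1]\bigr\}.
\]
This function is Lipschitz on $[0,T']$, because $b$ is Lipschitz in $(y_1,y_2)$ uniformly in $\lambda$. Lemma~\ref{lem:equiv}(iii) for $\Omega_0$ gives $m(0)\ge\delta$.

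We first note that
\begin{equation}\label{allpoints}
\varphi_t(b(y_1,y_2,\lambda))\ge\min\{m(t),\delta\}\qquad\text{for all }y_1,y_2\notin\Omega_t.
\end{equation}
If $b\notin\Omega_t$, this is \eqref{gap}. Otherwise consider the arc traced by $b$ as $\lambda$ varies. Its ends $(y_i',|y_{i,n}|)$ lie outside $\Omega_t$ by \eqref{reflect}. Thus $b$ lies on a subarc with ends on $\partial\Omega_t$. Since $\Pi$ maps the arc to a segment, $b$ is a circular mean of those ends.

Suppose that $0<m(t)<\delta$. Take a minimizing triple and let $x$ be its mean. Then $x\in\Omega_t$ by \eqref{gap}, so the triple is nondegenerate by \eqref{reflect}. Let $z\in\partial\Omega_t$ be the point nearest to $x+\tau e_n$. Lemma~\ref{lem:three} applies to $\varphi_t$, with $q=1$ and with $\nu$ the normal at $z$.

By \eqref{allpoints}, the restriction of $\Psi$ to $(\R^n\setminus\Omega_t)^2$ has a local minimum at $(y_1,y_2)$. Hence $\nu_i$ is the outward normal at $y_i$. For $\zeta\perp\nu$, differentiate $\Psi$ twice along the geodesics of $\partial\Omega_t$ that start at $y_i$ with velocity $R_i\zeta$. Using \eqref{second} with $c_1=c_2=1$, we obtain
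\[
\sum_i\lambda_iA(y_i)[R_i\zeta]\le D^2\varphi_t(x)[\zeta]\le A(z)[\zeta].
\]
The second inequality holds because the tangential eigenvalues of $D^2\varphi_t(x)$ are $\kappa_j(z)/(1+m(t)\kappa_j(z))$. Since $V$ is invariant, decreasing, and convex,
\[
\sum_i\lambda_iV(A(y_i),t)-V(A(z),t)\ge0.
\]
The left side is the time derivative of $\varphi_t(b(y_1,y_2,\lambda))$ when the $y_i$ move with the flow and $\lambda$ is fixed. This function of time touches $m$ from above. Therefore $m'\ge0$ almost everywhere on $\{0<m<\delta\}$, and so $m\ge\delta$ on $[0,T']$.

By \eqref{allpoints}, we have $b(y_1,y_2,\lambda)+\tau e_n\notin\Omega_t$ whenever $y_1,y_2\notin\Omega_t$. Letting $\tau\to0$ proves (iii). The curvature bound follows from (ii).
\end{proof}

\section{Viscosity Solutions of the Level Set Equation}\label{sec:visc}
In this section we consider
\begin{equation}\label{level}
L_pu=\mu|\nabla u|^2,\qquad\text{where either } p=\mu=1,\ \text{ or }\ p\ge n \text{ and }\mu=0.
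\end{equation}

\begin{definition}
An upper semicontinuous function is a \emph{subsolution} of \eqref{level} at $x$ if $L_p\varphi(x)\ge\mu|\nabla\varphi(x)|^2$ for every $C^2$ function $\varphi$ that touches it from above at $x$ and has $\nabla\varphi(x)\ne0$. Supersolutions are defined symmetrically. A \emph{viscosity solution} is both.
\end{definition}

These inequalities pass to limiting jets with nonzero gradient, because $L_p$ is continuous there.

\begin{proposition}[Convexity principle]\label{prop:convex}
Let $U$ be a nonempty bounded open set with $\cC(U)\subset\{x_n<0\}$. Let $u:\R^n\to[0,\infty)$ be continuous, and assume that
\begin{enumerate}[(a)]
\item $u=0$ on $\overline U$, and $u$ is a viscosity solution of \eqref{level} in $\R^n\setminus\overline U$;
\item $u(x',s)\le u(x)$ whenever $|s|\le x_n$;
\item $u(x)/\Phi(|x|)\to1$ at infinity, where $\Phi(r)$ is a positive multiple of $\log r$ or a positive power of $r$.
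\end{enumerate}
Then $u(b(y_1,y_2,\lambda))\ge\min\{u(y_1),u(y_2)\}$ for every triple $(y_1,y_2,\lambda)$.
\end{proposition}

\subsection{The envelope}
Fix $N>0$ and let $S_N(s,t):=-\frac1N\log(e^{-Ns}+e^{-Nt})$. Then $S_N(s,t)<\min\{s,t\}$, and $S_N\to\min$ as $N\to\infty$. For $x_n\ge0$, define
\[
\bar u(x):=\max\Big\{u(x),\ \sup_{b(y_1,y_2,\lambda)=x}S_N\bigl(u(y_1),u(y_2)\bigr)\Big\}.
\]
It suffices to prove that $\bar u=u$ for every $N$.

\begin{lemma}\label{lem:envelope}
The function $\bar u$ is upper semicontinuous, vanishes on $\overline U\cap\{x_n\ge0\}$, and satisfies $\bar u(x)\le\max_{|y|\le|x|}u(y)$. If $\bar u(x)>u(x)$, then the supremum is attained at a nondegenerate triple, and in particular $x_n>0$.
\end{lemma}

\begin{proof}
By \eqref{distance}, a closed ball that contains $b$ and has its center in $\{x_n\le0\}$ contains one of the $y_i$. Taking the center $0$ gives the upper bound. Taking the ball from Lemma~\ref{lem:equiv}(ii) shows that $\bar u=0$ on $\overline U\cap\{x_n\ge0\}$.

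Consider a sequence of triples whose means converge to $x$ and whose values $S_N(u(y_1),u(y_2))$ converge to some $m>u(x)$. Suppose that $|y_2|\to\infty$ along a subsequence. Since $\sum\lambda_i|y_i|^2\to|x|^2$, we have $\lambda_2\to0$ and $\lambda_2y_2\to0$. Along a further subsequence, $y_1\to(x',s)$ with $|s|\le x_n$. Then $m\le u(x',s)\le u(x)$ by (b), a contradiction. The same argument applies to $y_1$.

A subsequence therefore converges to a triple with mean $x$ and value $m$. This triple is nondegenerate, again by (b). Both semicontinuity and attainment follow.
\end{proof}

\begin{lemma}\label{lem:sub}
The function $\bar u$ is a subsolution of \eqref{level} at every point where $\bar u>u$.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $\bar u$ from above at such a point $x$, with $\nabla\varphi(x)=q\nu$, $q>0$, and $|\nu|=1$. Take a maximizing triple $(y_1,y_2,\lambda)$. Since $u(y_i)>\bar u(x)>0$, both $y_i$ lie outside $\overline U$. For nearby triples,
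\[
S_N\bigl(u(z_1),u(z_2)\bigr)\le\varphi\bigl(b(z_1,z_2,\tilde\lambda)\bigr),
\]
with equality at $(y_1,y_2,\lambda)$. Thus $\partial_\lambda(\varphi\circ b)=0$, and Lemma~\ref{lem:three} applies.

We claim that $\omega\ge0$. Replace $y_1$ by $(y_1',s)$ and let $s$ increase from $|y_{1,n}|$. The mean moves vertically upward from $x$, and $u(y_1',s)\ge u(y_1)$ by (b). Hence $\bar u(x+re_n)\ge\bar u(x)$ for $r\ge0$, which gives $\nu_n\ge0$.

Put $w:=-e^{-Nu}/N$. The function $w(z_1)+w(z_2)+e^{-N\Psi(z_1,z_2)}/N$ has a local maximum at $(y_1,y_2)$. Set
\[
\theta_i:=e^{-N(u(y_i)-\varphi(x))},\qquad q_i:=q\lambda_i/\theta_i,
\]
so that $\theta_1+\theta_2=1$. We apply Theorem~\ref{thm:sums}, and convert the jets of $w$ into jets of $u$ by the chain rule. For every $\varepsilon>0$, this yields $(q_i\nu_i,X_i)\in\overline J^{2,+}u(y_i)$ such that
\begin{equation}\label{jets}
\sum_i\theta_i\Big(X_i[\eta_i]-N(q_i\nu_i\cdot\eta_i)^2\Big)\le D^2\Psi[\eta]-N(\nabla\Psi\cdot\eta)^2+\varepsilon|\eta|^2
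\end{equation}
for all $\eta=(\eta_1,\eta_2)$. By (a), we have $L_p(\nu_i,X_i)\ge\mu q_i^2$.

\emph{Case 1: $p=\mu=1$.} Take $\eta_i=R_i\zeta$ with $\zeta\perp\nu$. The terms containing $N$ vanish, and $D=0$ in \eqref{second}. Summing over an orthonormal basis of $\nu^\perp$, we get
\[
L_1\varphi(x)+O(\varepsilon)\ge\sum_i\theta_iL_1(\nu_i,X_i)\ge\sum_i\theta_iq_i^2\ge\Big(\sum_i\theta_iq_i\Big)^2=q^2.
\]

\emph{Case 2: $p\ge n$ and $\mu=0$.} Take $\eta_i=c_iR_i\zeta$ with $c_i:=\theta_i/\lambda_i$. Then $\sum\lambda_ic_i=1$ and $q_i\nu_i\cdot\eta_i=q\nu\cdot\zeta=\nabla\Psi\cdot\eta$, so the terms containing $N$ cancel. Sum \eqref{jets} over an orthonormal basis of $\nu^\perp$, and add $p-1$ times the inequality for $\zeta=\nu$. By \eqref{second},
\[
0\le\sum_i\theta_ic_i^2L_p(\nu_i,X_i)\le L_p\varphi(x)+(n-p)q\omega D+O(\varepsilon)\le L_p\varphi(x)+O(\varepsilon).
\]
In both cases we conclude by letting $\varepsilon\to0$.
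\end{proof}

\subsection{Comparison by sliding}
\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Suppose that $\bar u(z)>u(z)$ for some $z$. Let $f(s):=(1+\varepsilon)s+\varepsilon(1-e^{-s})$. By continuity, we can choose $\tau>0$ and then $\varepsilon>0$ such that
\[
c:=\bar u(z)-f(u(z+\tau e_n))-\varepsilon/\tau>0.
\]
For $\delta>0$, consider
\[
\Theta(y,x):=\bar u(y)-f(u(x))-\frac{\varepsilon}{x_n-y_n}-\frac{|x'-y'|^2}{\delta}
\]
on the set $\{0\le y_n<x_n,\ |x'-y'|\le1\}$. Here $|y|\le|x|+1$. By (c) and Lemma~\ref{lem:envelope}, we have $\bar u(y)-f(u(x))\to-\infty$ as $|x|\to\infty$. Thus $\{\Theta\ge c\}$ is nonempty and bounded independently of $\delta$. On this set, $x_n-y_n$ is bounded away from zero and $|x'-y'|^2=O(\delta)$. Hence $\Theta$ attains its maximum at some $(y,x)$.

For small $\delta$, we have $|x'-y'|<1$. Moreover, (b) and the local uniform continuity of $u$ give
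\[
u(y)\le u(y',x_n)<u(x)+c\le\bar u(y).
\]
So $\bar u(y)>u(y)$, and $y_n>0$.

Next, $x\notin\overline U$ for small $\delta$. Otherwise $(x',y_n)\in U$ by \eqref{reflect}, and $y$ lies within $O(\sqrt\delta)$ of the compact set $\overline U\cap\{x_n\ge0\}$. This contradicts $\bar u(y)\ge c$, since $\bar u$ is upper semicontinuous and vanishes on that set.

Fix such a $\delta$. The maximum is interior, and the penalty depends only on $x-y$. Theorem~\ref{thm:sums} gives
\[
(\xi,X)\in\overline J^{2,+}\bar u(y),\qquad(\xi,Y)\in\overline J^{2,-}(f\circ u)(x),\qquad X\le Y,
\]
where $\xi_n=\varepsilon/(x_n-y_n)^2>0$. The first jet is a limit of jets at points $y_k\to y$ with $\bar u(y_k)\to\bar u(y)$. Hence $\bar u(y_k)>u(y_k)$ for large $k$, and Lemma~\ref{lem:sub} applies at those points. Together with (a) and the chain rule, this gives
\[
\mu|\xi|^2\le L_p(\xi,X)\le L_p(\xi,Y)\le\Big(\frac{\mu}{f'}+(p-1)\frac{f''}{(f')^2}\Big)|\xi|^2,
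\]
with $f'$ and $f''$ evaluated at $u(x)$. Since $f'>1$ and $f''<0$, the last bracket is strictly less than $\mu$ in both cases of \eqref{level}. This contradiction shows that $\bar u=u$.
\end{proof}

\section{Weak Inverse Mean Curvature Flow and Green Functions}\label{sec:weak}
\subsection{Weak solutions}
A locally Lipschitz function $u$ on an open set $O$ is a weak solution of the equation in \eqref{imcf} if
\[
\int_K|\nabla u|+u|\nabla u|\le\int_K|\nabla w|+w|\nabla u|
\]
for every locally Lipschitz $w$ that equals $u$ outside a compact set $K\subset O$. We use the following published facts.
\begin{enumerate}[(F1)]
\item Problem \eqref{imcf} has a unique weak solution. The sets $\Omega_t$ for $t>0$ and $\Omega_t^+$ for $t\ge0$ minimize perimeter among bounded sets containing them \cite[Sections 1--3]{HI1}.
\item If $w$ is a weak solution, so is $\min\{w,T\}-\varepsilon$ for all constants $T,\varepsilon$. If $u,w$ are weak solutions in $O$ and $\{w>u\}\Subset O$, then $w\le u$ \cite[Theorem 2.2 and its proof]{HI1}.
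\item Let $v_p$ be the $p$-capacitary potential of $\Omega$. Then $u_p:=(1-p)\log v_p$ converges locally uniformly to the solution of \eqref{imcf} along a sequence $p\to1$ \cite{Moser}.
\end{enumerate}

\subsection{Monotonicity of the hull}
\begin{proof}[Proof of \eqref{nested} and of Theorem~\ref{thm:potentials}(1)]
Let $u$ be the weak solution of \eqref{imcf}, or a Green function with $p\ge n$. Fix $s\ge0$, and take coordinates with $\cC(\Omega_s)\subset\{x_n<0\}$. We check the hypotheses of Proposition~\ref{prop:convex} for $U:=\Omega_s$ and $\tilde u:=\max\{u-s,0\}$. Note that $\tilde u=0$ on $\overline U$ and $\tilde u=u-s$ outside $U$.

\emph{Hypothesis (a).} A $p$-harmonic function is $C^1$, and it is smooth where its gradient is nonzero. Hence a Green function is a viscosity solution of $L_pu=0$ outside $\overline\Omega$. In the same way, $u_p$ is a viscosity solution of $L_pu_p=|\nabla u_p|^2$. If $\varphi$ touches the solution of \eqref{imcf} strictly at $x\notin\overline\Omega$, then by (F3) it touches $u_p$, up to an additive constant, at points converging to $x$. When $\nabla\varphi(x)\ne0$, we can let $p\to1$ in the resulting inequality.

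\emph{Hypothesis (c).} For Green functions this is part of the definition. For \eqref{imcf}, choose balls $B(z,r)\subset\Omega\subset B(z,R)$. Comparison with radial potentials gives
\[
(n-p)\log\frac{|x-z|}{R}\le u_p(x)\le(n-p)\log\frac{|x-z|}{r}\qquad\text{for }|x-z|\ge R.
\]
So (c) holds with $\Phi=(n-1)\log$.

\emph{Hypothesis (b).} Let $c\ge0$, and let $\sigma$ be the reflection across $\{x_n=c\}$. We must show that $\tilde u\circ\sigma\le\tilde u$ on $\{x_n>c\}$. Both functions solve the equation in
\[
O:=\{x_n>c\}\setminus\bigl(\overline U\cup\sigma(\overline U)\bigr).
\]
Every point of $\{x_n\ge c\}$ at which $\tilde u\circ\sigma>\tilde u$ lies in $O$. Indeed, at such a point $x_n\ne c$ and $\sigma x\notin\overline U$, and then $x\notin\overline U$ by \eqref{reflect}.

For \eqref{imcf}, put $w:=\min\{\tilde u\circ\sigma,T\}-\varepsilon$. For a Green function, put $w:=(1-\varepsilon)\tilde u\circ\sigma-\varepsilon$. In each case $\{w>\tilde u\}\cap\{x_n>c\}$ is bounded by (c), and its closure lies in $O$. It is empty, by (F2) or by the comparison principle for $p$-harmonic functions. Letting $T\to\infty$ and $\varepsilon\to0$ proves (b).

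Proposition~\ref{prop:convex} now shows that $\{u\ge t\}$ is closed under circular means for each $t>s$. By Lemma~\ref{lem:equiv}, we have $\cC(\Omega_t)\subset\cC(\Omega_s)$.

Finally, let $t\ge s$ and $x\in\overline{\Omega_t^+}$. For each $t'>t$, there is $a\in\cC(\Omega_s)$ with $B(a,|x-a|)\subset\Omega_{t'}$. Letting $t'\downarrow t$ along a subsequence gives such a ball inside $\{u\le t\}$, and hence inside $\Omega_t^+$. Lemma~\ref{lem:equiv} gives $\cC(\Omega_t^+)\subset\cC(\Omega_s)$.
\end{proof}

\subsection{Curvature bounds}
\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $U$ be as in the theorem and $z\in\partial U\setminus\cC(\Omega)$. Choose coordinates with $\cC(\Omega)\subset\{x_n<0\}$ and $z_n>0$. By Lemma~\ref{lem:equiv}(iii), the closed set $\Pi(\R^n\setminus U)$ is convex. Since $U$ is bounded, it is the epigraph of a finite convex function, which we write as $g(x')^2+|x'|^2$ with $g\ge0$. By \eqref{reflect},
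\[
U\cap\{x_n\ge0\}=\{0\le x_n<g(x')\}.
\]
Near $z'$, the function $g$ is positive, Lipschitz, and semiconvex.

By (F1), raising the graph cannot decrease its area. Hence $g$ is a weak supersolution of the minimal surface equation near $z'$. It is then also a viscosity supersolution. Indeed, if a smooth strict subsolution $\psi$ touched $g$ strictly from below, testing both inequalities with $(\psi+\varepsilon-g)_+$ would contradict the monotonicity of $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$.

The equation is uniformly elliptic for bounded gradients. Lemma~\ref{lem:CC} therefore applies to the convex function $g+K|x'|^2$, with $K$ large, and $g$ is $C^{1,1}$ near $z'$. Also $H\ge0$ wherever $g$ is twice differentiable.

By Lemma~\ref{lem:equiv}(ii), some ball centered in $\cC(\Omega)$ touches $\partial U$ from inside at $z$. Its center lies on the inner normal ray, so it contains the tangent ball of radius $\ell(z)$. At points of twice differentiability, this gives $\kappa_i\le1/\ell$ for all $i$. Then $\kappa_i=H-\sum_{j\ne i}\kappa_j\ge-(n-2)/\ell$.
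\end{proof}

\begin{remark}\label{rem:newton}
For $p=2<n$, the capacitary potential is $v=\int|\cdot-a|^{2-n}\,dm(a)$ with $m\ge0$ supported in $\overline\Omega$. If $\overline\Omega\subset\{x_n<0\}$, then \eqref{distance} and Jensen's inequality give $v(b)\le\sum\lambda_iv(y_i)$. Hence $\cC(\{v>s\})\subset\conv\overline\Omega$ for $0<s<1$. So Theorem~\ref{thm:potentials}(2) does not extend to $p=2$.
\end{remark}

\section{Failure of the Inner Ball Property for $1<p<2$}\label{sec:counter}
Fix $1<p<2$. Let $v$ be the $p$-capacitary potential of a set $\Omega\subset\{x_2<0\}$, and consider the property
\begin{equation}\label{P}
\text{for every $x$ with $x_2>0$, there is $a$ with $a_2=0$ and $v\ge v(x)$ on $B(a,|x-a|)$.}
\end{equation}
If $\cM(\{v>s\})\subset\conv\overline\Omega$ for all $s\in(0,1)$, then \eqref{P} holds. To see this, apply Lemma~\ref{lem:equiv}(ii) with $s\uparrow v(x)$, and move the center toward $x$ until $a_2=0$. It therefore suffices to disprove \eqref{P}.

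We begin with $n=2$. Assume, for a contradiction, that \eqref{P} holds for every pair of discs in $\{x_2<0\}$ with disjoint closures. If $f$ is a negative multiple of $v$ and $\tau$ is a unit vector orthogonal to $\nabla f$, then \eqref{P} implies
\begin{equation}\label{P2}
\partial_2f>0,\qquad x_2\,D^2f[\tau]\le\partial_2f\qquad\text{wherever }x_2>0,\ \nabla f\ne0.
\end{equation}
We magnify the region around a very small disc and compute the limit explicitly. The facts in Section~\ref{app:p} are used throughout.

\subsection{A small disc in a nearly uniform field}
Let $\gamma:=(2-p)/(p-1)$ and
\[
\Omega:=B(z,R)\cup B(z_\varepsilon,\varepsilon),\qquad z:=(-1,-R),\quad z_\varepsilon:=(0,-\varepsilon).
\]
Put $v_0:=(R/|x-z|)^\gamma$. For small $R$ and $\varepsilon$, comparison gives $v_0\le v\le\min\{1,(4/|x|)^\gamma\}$ outside $B(z,R)$. The origin is a removable singularity for any limit of $v$ as $\varepsilon\to0$, so that limit is $v_0$. The convergence is locally $C^1$ away from $\overline{B(z,R)}\cup\{0\}$.

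Let $f:=-v/|\nabla v_0(0)|$. The vector $-\nabla v_0(0)/|\nabla v_0(0)|=-z/|z|$ tends to $e_1$ as $R\to0$. Given $j\ge3$, we can thus choose $R$, then $r$, and then any sufficiently small $\varepsilon$, so that
\[
|\nabla f-e_1|<1/j,\qquad v<1/2\qquad\text{on }\partial B(0,r).
\]
On the annular region $G_j:=B(0,r)\setminus\overline{B(z_\varepsilon,\varepsilon)}$, comparison gives $v\le\frac12+\frac12(\varepsilon/|x-z_\varepsilon|)^\gamma$. On the inner circle, $\nabla f$ is therefore a positive multiple of $x-z_\varepsilon$, and $|\nabla v|\ge\gamma/(2\varepsilon)$. We take $\varepsilon$ so small that $|\nabla f|>j$ there.

It follows that $\nabla f:G_j\to\R^2$ has degree $-1$ at every point of
\[
O_j:=\{\xi:|\xi|<j,\ |\xi-e_1|>1/j\}.
\]
The conjugate of $\nabla f$ is quasiregular, so all local indices of $\nabla f$ are negative. Each $\xi\in O_j$ thus has exactly one preimage $X_j(\xi)\in G_j$, of index $-1$. The map $X_j$ is quasiconformal and sense-reversing, with dilatation depending only on $p$. Set $Y_j:=X_j/|X_j(0)|$. This map omits $0$ and $\infty$.

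The Jordan curve $X_j(\{|\xi|=2\})$ is the whole set $\{|\nabla f|=2\}\cap G_j$. It separates the two boundary circles, so it surrounds the small closed disc, which contains the origin. The connected set $X_j(\{2<|\xi|<j\})$ avoids this curve. It meets the inside of the curve by the intermediate value theorem, and so it lies inside.

A subsequence of $Y_j$ converges locally uniformly on $\R^2\setminus\{e_1\}$ to a map $Y$ with $|Y(0)|=1$. Since the curves surround the origin, $Y$ is not constant. Hence $Y$ is quasiconformal, omits $0$ and $\infty$, and is bounded on $\{|\xi|>2\}$. It extends to a quasiconformal homeomorphism of the sphere with
\begin{equation}\label{ends}
Y(\infty)=0,\qquad Y(e_1)=\infty.
\end{equation}

\subsection{The hodograph equation}
For $\xi\ne0$, the function $f$ is analytic near $X_j(\xi)$, and its Hessian there is invertible. Otherwise the equation would force $D^2f=0$ at that point. The first nonlinear Taylor term would then have degree $k\ge3$ and be harmonic after a linear change of variables, giving the index $1-k\ne-1$.

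The normalized Legendre transform $W_j(\xi):=\bigl(\xi\cdot X_j(\xi)-f(X_j(\xi))\bigr)/|X_j(0)|$ is therefore smooth on $O_j\setminus\{0\}$, with gradient $Y_j$. Write $\xi=e^\rho(\cos\theta,\sin\theta)$. In the polar frame, the Hessian of a function $W$ is
\begin{equation}\label{polar}
e^{-2\rho}\begin{pmatrix}W_{\rho\rho}-W_\rho&W_{\rho\theta}-W_\theta\\ W_{\rho\theta}-W_\theta&W_\rho+W_{\theta\theta}\end{pmatrix}.
\end{equation}
Since $D^2W_j$ is a multiple of $(D^2f)^{-1}$, the equation $L_pf=0$ becomes $\cL W_j=0$, where
\[
\cL:=\partial_\rho^2-(2-p)\partial_\rho+(p-1)\partial_\theta^2.
\]
After subtracting constants, $W_j$ converges locally smoothly on $\R^2\setminus\{0,e_1\}$ to a solution $W$ with $\nabla W=Y$. The inequalities \eqref{P2} are unaffected by the normalization, so they give
\begin{equation}\label{P3}
\xi_2\ge0,\qquad\partial_2W\,(D^2W)^{-1}[\tau]\le\xi_2\qquad\text{wherever }\partial_2W>0,\ \det D^2W\ne0.
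\end{equation}
Here $\tau=(-\sin\theta,\cos\theta)$.

\begin{lemma}\label{lem:series}
Let $\sigma_k:=\sqrt{(2-p)^2+4(p-1)k^2}$ and $\beta_k:=(\sigma_k-2+p)/2$. Up to an additive constant and a positive factor,
\begin{equation}\label{series}
W=\frac{e^{(2-p)\rho}}{2-p}-2\sum_{k\ge1}\frac{e^{-\beta_k\rho}}{\sigma_k}\cos k\theta\qquad\text{for }\rho>0.
\end{equation}
\end{lemma}

\begin{proof}
We first identify the singularity at $e_1$. The map $Y^{-1}$ is H\"older continuous on the sphere, so $|Y|$ and $|W|$ grow at most like a negative power of $|\xi-e_1|$. In the variables $(\rho,\theta/\sqrt{p-1})$, the function $Z:=e^{-(2-p)\rho/2}W$ solves $\Delta Z=\frac14(2-p)^2Z$ in a punctured disc.

Use polar coordinates $(\varrho,\phi)$ on this disc. By separation of variables, $Z$ is a smooth solution plus a finite linear combination of terms $K_k(\frac{2-p}2\varrho)\cos(k\phi+\phi_k)$, where $K_k$ is the modified Bessel function. Suppose that the highest order present is $k\ge1$. The leading part of the gradient is then that of $\varrho^{-k}\cos(k\phi+\phi_k)$, so $\nabla W$ winds $k+1$ times around $0$ along small circles about $e_1$. This is impossible, because $Y$ is injective.

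The singularity is thus at most logarithmic, and $\cL W=2\pi c\,\delta_{(0,0)}$ on the $(\rho,\theta)$ cylinder for some $c\in\R$. The Fourier coefficients $w_k(\rho)$ of $W$ solve
\[
w_k''-(2-p)w_k'-(p-1)k^2w_k=c\,\delta_0.
\]
For $k\ne0$, the characteristic roots are $-\beta_k<0$ and $\sigma_k-\beta_k\ge1$. For $k=0$, they are $0$ and $2-p<1$.

Since $Y$ is bounded near $\xi=0$, the derivatives $W_\rho,W_\theta$ are $O(e^\rho)$ as $\rho\to-\infty$. By \eqref{ends}, they are $o(e^\rho)$ as $\rho\to+\infty$. These conditions give
\[
w_0'=ce^{(2-p)\rho},\qquad w_k=-\frac c{\sigma_k}e^{-\beta_k\rho}\quad(k\ne0)\qquad\text{for }\rho>0.
\]
Here $c\ne0$, because $Y$ is injective. For large $\rho$, the Hessian is invertible and $\nabla W=ce^{(1-p)\rho}(\xi/|\xi|+o(1))$. The first inequality in \eqref{P3} now forces $c>0$.
\end{proof}

\subsection{Conclusion of the argument}
\begin{proof}[Proof of Theorem~\ref{thm:potentials}(2)]
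Take $\theta=\pi/2$ and $\rho$ large. Then $\xi_2=e^\rho$, $\partial_2W=e^{-\rho}W_\rho>0$, and $W_\rho+W_{\theta\theta}>0$. Inverting \eqref{polar} and using $\cL W=0$, we can rewrite the second inequality in \eqref{P3} as
\[
W_{\theta\theta}+\frac{(W_{\rho\theta}-W_\theta)^2}{(p-1)(W_\rho+W_{\theta\theta})}\ge0.
\]
We insert \eqref{series}, noting that $\sigma_1=p$ and $\beta_1=p-1$. As $\rho\to\infty$, this gives
\[
-\frac{8+o(1)}{\sigma_2}\,e^{-\beta_2\rho}+\frac{4+o(1)}{p-1}\,e^{-p\rho}\ge0.
\]
However, $(p+2)^2-\sigma_2^2=8(2-p)>0$, so $\beta_2<p$ and the left side is eventually negative. This contradiction shows that some union of two discs $\Omega_*\subset\{x_2<0\}$ has a potential $v_*$ that violates \eqref{P}.

Now let $n\ge3$. Choose increasing smooth bounded open sets $\Omega^L$ with
\[
\Omega_*\times(-L,L)^{n-2}\subset\Omega^L\subset\Omega_*\times\R^{n-2}.
\]
Their potentials $v^L$ increase with $L$ and are bounded by $v_*(x_1,x_2)$. The limit is continuous, equals $1$ on the cylinder, and is $p$-harmonic outside it. It does not depend on $x_3,\dots,x_n$, because each translate of $\Omega^L$ in those directions lies in some $\Omega^{L'}$. Hence the limit is $v_*$, and the convergence is locally uniform by Dini's theorem.

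Suppose that every $v^L$ satisfies \eqref{P}. For fixed $x$, the radii of the corresponding balls are bounded, since $v^L\le v_*$ and $v_*$ decays in the plane. A subsequence converges to a ball on which $v_*\ge v_*(x)$. Its section by the $(x_1,x_2)$-plane through $x$ is a disc as in \eqref{P}. This contradicts the choice of $\Omega_*$, so some $\Omega^L$ is the required example.
\end{proof}

\appendix
\section{Analysis Preparations}\label{app}
\subsection{Viscosity tools}
We write $\overline J^{2,\pm}$ for the closures of the second-order superjet and subjet, as in~\cite{CIL}.

\begin{theorem}[Theorem on sums {\cite[Theorem 3.2]{CIL}}]\label{thm:sums}
Let $w_1,w_2$ be upper semicontinuous, and let $\Psi$ be $C^2$. Suppose that $w_1(z_1)+w_2(z_2)-\Psi(z_1,z_2)$ has an interior local maximum at $y=(y_1,y_2)$, and put $Q:=D^2\Psi(y)$. For every $\varepsilon>0$, there are symmetric matrices $Z_1,Z_2$ such that
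\[
(\nabla_{z_i}\Psi(y),Z_i)\in\overline J^{2,+}w_i(y_i),\qquad\operatorname{diag}(Z_1,Z_2)\le Q+\varepsilon Q^2.
\]
In particular, $Z_1+Z_2\le0$ if $\Psi$ depends only on $z_1-z_2$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.3]{CC}}]\label{lem:CC}
Let $g$ be convex on a ball and satisfy $\mathcal P^-(D^2g)\le K$ in the viscosity sense, where $\mathcal P^-$ is a Pucci minimal operator and $K$ is a constant. Then $g$ separates at most quadratically from its supporting planes, locally uniformly. Consequently $g\in C^{1,1}_{\mathrm{loc}}$.
\end{lemma}

\subsection{$p$-harmonic functions and quasiconformal maps}\label{app:p}
We use the following facts for $1<p<\infty$.
\begin{enumerate}
\item The comparison principle holds for $p$-harmonic functions. For $p<n$, an isolated singularity of a bounded $p$-harmonic function is removable~\cite{HKM}.
\item Such functions satisfy interior $C^{1,\alpha}$ estimates and are analytic where the gradient is nonzero~\cite{Lewis}. They are $C^1$ up to smooth boundary portions on which they are constant~\cite{Lieberman}.
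\item In the plane, the complex gradient $\partial_1f-i\partial_2f$ of a $p$-harmonic function is quasiregular, with dilatation depending only on $p$~\cite{Manfredi}. If it is not constant, it is open and discrete, with positive local indices.
\item A family of $K$-quasiconformal maps that omit $0$ and $\infty$ is normal. Each limit is constant, or is $K$-quasiconformal and omits $0$ and $\infty$. Isolated boundary points are removable, and quasiconformal homeomorphisms of the sphere are H\"older continuous~\cite[Chapters I and II]{LV}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ALL} O. Alvarez, J.-M. Lasry, and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{Andrews} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{ALM} B. Andrews, M. Langford, and J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e C \textbf{30} (2013), 23--32.

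\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{BEM} T. Bourni, J. M. Espinar, and A. Mishra, \emph{Aleksandrov reflection for geometric flows in hyperbolic spaces}, arXiv:2602.12186.

\bibitem{Brendle} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. \textbf{202} (2015), 217--237.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{Chow} B. Chow, \emph{Geometric aspects of Aleksandrov reflection and gradient estimates for parabolic equations}, Comm. Anal. Geom. \textbf{5} (1997), 389--409.

\bibitem{CG} B. Chow and R. Gulliver, \emph{Aleksandrov reflection and geometric evolution of hypersurfaces}, Comm. Anal. Geom. \textbf{9} (2001), 261--280.

\bibitem{CS} A. Colesanti and P. Salani, \emph{Quasi-concave envelope of a function and convexity of level sets of solutions to elliptic equations}, Math. Nachr. \textbf{258} (2003), 3--15.

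\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{ES} \emph{Eventual smoothness of weak inverse mean curvature flow in hyperbolic space}, preprint, arXiv:2612.42072.

\bibitem{Gerhardt} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990), 299--314.

\bibitem{GS1} B. Gustafsson and M. Sakai, \emph{Sharp estimates of the curvature of some free boundaries in two dimensions}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 123--142.

\bibitem{GS2} B. Gustafsson and M. Sakai, \emph{On the curvature of some free boundaries in higher dimensions}, Anal. Math. Phys. \textbf{2} (2012); arXiv:1112.4673.

\bibitem{Harvie} B. Harvie, \emph{On weak inverse mean curvature flow and Minkowski-type inequalities in hyperbolic space}, arXiv:2404.08410.

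\bibitem{Heidusch} M. Heidusch, \emph{Zur Regularit\"at des inversen mittleren Kr\"ummungsflusses}, Ph.D. thesis, Universit\"at T\"ubingen, 2001.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.

\bibitem{HI1} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{HI2} G. Huisken and T. Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. \textbf{80} (2008), 433--451.

\bibitem{IM} T. Iwaniec and J. J. Manfredi, \emph{Regularity of $p$-harmonic functions on the plane}, Rev. Mat. Iberoamericana \textbf{5} (1989), 1--19.

\bibitem{Korevaar} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

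\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

\bibitem{Lewis} J. L. Lewis, \emph{Regularity of the derivatives of solutions to certain degenerate elliptic equations}, Indiana Univ. Math. J. \textbf{32} (1983), 849--858.

\bibitem{Lieberman} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{Manfredi} J. J. Manfredi, \emph{$p$-harmonic functions in the plane}, Proc. Amer. Math. Soc. \textbf{103} (1988), 473--479.

\bibitem{Moser} R. Moser, \emph{The inverse mean curvature flow and $p$-harmonic functions}, J. Eur. Math. Soc. \textbf{9} (2007), 77--83.

\bibitem{SZ} W. Sheng and Y. Zhu, \emph{Finite-shift inverse-concavity and exterior noncollapsing for fully nonlinear curvature flows of nonconvex hypersurfaces}, arXiv:2610.29852.

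\bibitem{Urbas} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990), 355--372.
\end{thebibliography}

\end{document}
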